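\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The full compressible Navier-Stokes system]{A short proof of well-posedness for the full compressible Navier-Stokes system in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chikami and Danchin proved that the Lagrangian equations of a viscous heat-conducting gas in $\R^n$, $n\ge2$, are locally well-posed for large data without vacuum in
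$\dot B^{n/p}_{p,1}\times\dot B^{n/p-1}_{p,1}\times\dot B^{n/p-2}_{p,1}$, $1<p<2n$.
We give a short proof that uses no parabolic theory beyond the constant coefficient heat equation. The variable coefficients are treated as a perturbation. This perturbation need not have small norm, but for short times its spectral radius is less than one. A single Lipschitz estimate then gives existence, uniqueness and stability. The proof also covers $p=1$.
\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous heat-conducting gas filling $\R^n$, $n\ge2$, obey
\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)=\dv(\tau-P\,\Id),\\
&\partial_tE+\dv(Eu)=\dv\big(k(\rho)\nabla\theta+(\tau-P\,\Id)u\big),\\
&(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0).
\end{aligned}\right.
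\end{equation}
The total energy, the viscous stress and the pressure are
\[
E=\rho\big(\theta+\tfrac12|u|^2\big),\qquad
\tau=2\mu(\rho)D(u)+\lambda(\rho)\dv u\,\Id,\qquad
P=\pi_0(\rho)+\theta\pi_1(\rho),
\]
where $D(u)$ is the symmetric part of the Jacobian matrix $Du$. The functions $\mu,\lambda,k,\pi_0,\pi_1$ are smooth on $(0,\infty)$ and satisfy
\begin{equation}\label{ellip}
\mu>0,\qquad\lambda+2\mu>0,\qquad k>0.
\end{equation}
The specific heat and the density at infinity are normalized to $1$, and the additive constant in the pressure is fixed by $\pi_0(1)=0$.

\subsection{Aim of the paper}

Up to a change of pressure law, \eqref{CNS} is invariant under
$(\rho,u,\theta)\mapsto(\rho,\ell u,\ell^2\theta)(\ell^2t,\ell x)$.
Its local theory in Besov spaces with this invariance was initiated by Danchin \cite{D01}, for densities close to a constant. Chikami and Danchin \cite{CD} removed the smallness assumption and enlarged the range of exponents. They used Lagrangian coordinates, following \cite{DM,D14}, and took the total energy along the flow as an unknown. We keep their formulation and give a shorter proof of their theorem.

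The main difficulty is maximal $L^1$ regularity for parabolic systems whose coefficients are rough and far from constant. In \cite{D14,CD} the coefficients are split into low and high frequencies. Each dyadic block of the solution is estimated by an $L^p$ energy method, with a nonlinear Bernstein inequality and dyadic commutator estimates, and solutions are then constructed by the continuity method. This is done once for the Lam\'e system and once for the energy equation. Frequency splitting also underlies the recent work \cite{DLLY} on barotropic flows. For related systems, other approaches use partitions of unity and Da Prato-Grisvard theory \cite{DT}, resolvent estimates \cite{KS}, or Gaussian kernel bounds \cite{Xu}.

We need none of these tools. To see the idea, let $H$ be the inverse of $\partial_t-\nu\Delta$ with zero initial value, and let $\alpha$ be a coefficient with $0<\inf\alpha\le\sup\alpha\le\nu$. Then
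\[
(\partial_t-\alpha\Delta)H=\Id-bQ,\qquad b:=1-\alpha/\nu,\qquad Q:=-\nu\Delta H.
\]
However large its Besov norm is, $b$ has spectral radius at most $\|b\|_{L^\infty}<1$. The spectral radius of $Q$ is at most $1$, because the heat equation can be solved with a complex diffusivity. On a short time interval $b$ and $Q$ almost commute, so the Neumann series for $(\Id-bQ)^{-1}$ converges.

Comparison with a constant coefficient operator is an old device, see Meyers \cite{Me}. Replacing $(bQ)^N$ by $b^NQ^N$ is the idea by which Iwaniec \cite{Iw} inverted the Beltrami operator; it was carried over to Besov spaces in \cite{CMO}. In those works the commutators are compact and one concludes by Fredholm theory. Here they are small in norm.

The nonlinear part is also shorter. In \cite{CD}, eight terms are examined for the invariance of a ball, then for contraction, and again for stability. We obtain all three from one estimate, which expresses that a product of two small quantities has a small Lipschitz constant.

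\subsection{Notation}

We fix $1\le p<2n$ and set
\[
s:=n/p,\qquad B^\sigma:=\dot B^\sigma_{p,1}(\R^n)\quad(\sigma\le s).
\]
Thus, if $(\dot\Delta_j)_{j\in\Z}$ is a homogeneous Littlewood-Paley decomposition, $B^\sigma$ is the Banach space of tempered distributions $f=\sum_j\dot\Delta_jf$ with
$\|f\|_{B^\sigma}:=\sum_j2^{j\sigma}\|\dot\Delta_jf\|_{L^p}<\infty$.
The space $\cA:=\R\oplus B^s$, normed by $\|c+f\|_\cA:=|c|+\|f\|_{B^s}$, is an algebra, and
\begin{equation}\label{module}
\|cf\|_{B^\sigma}\lesssim\|c\|_\cA\|f\|_{B^\sigma}\qquad\text{for }c\in\cA\text{ and }\sigma\in\{s-1,s\}.
\end{equation}
The conditions $n\ge2$ and $p<2n$ are needed only for \eqref{module}. This and the other standard facts we use are collected in Section \ref{ss:besov}.

We write $L^q_TY$ for $L^q(0,T;Y)$ and $\cC_TY$ for $\cC([0,T];Y)$, and we let $Z_T$ be the space of vector fields with components in $L^1_TB^{s-1}$. The space $E_p(T)$ consists of the pairs $(u,K)\in\cC_TB^{s-1}\times\cC_TB^{s-2}$ for which
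\begin{multline*}
\|(u,K)\|_{E_p(T)}:=\|u\|_{L^\infty_TB^{s-1}}+\|(\partial_tu,\nabla^2u)\|_{L^1_TB^{s-1}}\\
+\|K\|_{L^\infty_TB^{s-2}}+\|(\partial_tK,\nabla^2K)\|_{L^1_TB^{s-2}}<\infty.
\end{multline*}
By interpolation we have, uniformly in $T$,
\begin{equation}\label{semi}
[u,K]_T:=\|(Du,K)\|_{L^1_TB^s\cap L^2_TB^{s-1}}+\|u\|_{L^2_TB^s}\lesssim\|(u,K)\|_{E_p(T)}.
\end{equation}
For a fixed pair $(u,K)$, the quantity $[u,K]_T$ tends to $0$ with $T$.

Our conventions for matrices are $(Du)_{ij}=\partial_ju^i$, $\nabla u={}^t(Du)$ and $(\dv\Sigma)^j=\sum_i\partial_i\Sigma_{ij}$. The adjugate matrix is denoted by $\adj$, and
\[
D_A(u):=\tfrac12(Du\,A+{}^t\!A\,\nabla u),\qquad\dv_Au:=\tr(Du\,A).
\]

\subsection{Lagrangian coordinates}

Let $X$ be the flow of $u$, and let a bar denote composition with $X$. Then
\[
X(t,y)=y+\int_0^t\bar u(t',y)\,dt'.
\]
Put $J:=\det DX$, $A:=(DX)^{-1}$ and $\bar K:=J\bar E$. System \eqref{CNS} becomes (see Section \ref{ss:lag})
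\begin{equation}\label{L}
J\bar\rho=\rho_0,\qquad\rho_0\partial_t\bar u=\dv\Sigma,\qquad\partial_t\bar K=\dv\Gamma,\qquad(\bar u,\bar K)|_{t=0}=(u_0,K_0),
\end{equation}
where
\begin{equation}\label{flux}
\begin{aligned}
\bar\theta&=\bar K/\rho_0-\tfrac12|\bar u|^2,\\
\Sigma&=\adj(DX)\Big(2\mu(\bar\rho)D_A(\bar u)+\big(\lambda(\bar\rho)\dv_A\bar u-\pi_0(\bar\rho)-\pi_1(\bar\rho)\bar\theta\big)\Id\Big),\\
\Gamma&=k(\bar\rho)\adj(DX)\,{}^t\!A\,\nabla\bar\theta+\Sigma\bar u.
\end{aligned}
\end{equation}
This closed system for $(\bar\rho,\bar u,\bar K)$ is the one studied in \cite{CD}.

\subsection{Main results}

\begin{thm}\label{thm1}
Let $n\ge2$ and $1\le p<2n$. Let
\[
(a_0,u_0,K_0)\in\mathbb X:=\dot B^{n/p}_{p,1}\times\dot B^{n/p-1}_{p,1}\times\dot B^{n/p-2}_{p,1},
\]
and assume that $\rho_0:=1+a_0$ has a positive infimum. For some $T>0$, System \eqref{L} has exactly one solution on $[0,T]$ such that
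\begin{equation}\label{class}
\bar\rho-1\in\cC([0,T];\dot B^{n/p}_{p,1}),\qquad\inf\bar\rho>0,\qquad(\bar u,\bar K)\in E_p(T).
\end{equation}
The same $T$ works on a neighborhood of the data in $\mathbb X$. On this neighborhood the map $(a_0,u_0,K_0)\mapsto(\bar\rho-1,\bar u,\bar K)$ is Lipschitz with values in $\cC([0,T];\dot B^{n/p}_{p,1})\times E_p(T)$.
\end{thm}

A change of variables then gives the Eulerian statement.

\begin{thm}\label{thm2}
Let $n\ge3$ and $1\le p<n$. If $(\rho_0-1,u_0,\theta_0)\in\mathbb X$ and $\inf\rho_0>0$, then for some $T>0$ System \eqref{CNS} has exactly one solution with $\rho-1\in\cC([0,T];\dot B^{n/p}_{p,1})$, $\inf\rho>0$ and $(u,\theta)\in E_p(T)$.
\end{thm}

\begin{rem}
For $p>1$ these are Theorems 1.1 and 1.2 of \cite{CD}. The value $p=1$ comes at no cost, since we make no $L^p$ energy estimate.
\end{rem}

\subsection{Banach fixed point argument}\label{ss:fp}

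We omit the bars until Section \ref{ss:euler}. Fix a constant $\nu>0$, to be chosen later, and let
$Hf(t):=\int_0^te^{\nu(t-t')\Delta}f(t')\,dt'$.
Our unknown is a pair of source terms $F=(f,g)\in Z_T^2$. Given data $d=(a_0,u_0,K_0)$, we set
\begin{equation}\label{ansatz}
u:=e^{\nu t\Delta}u_0+Hf,\qquad K:=e^{\nu t\Delta}K_0+\dv Hg,\qquad\rho:=\rho_0/J.
\end{equation}
By the heat estimate \eqref{heat} below, $(u,K)\in E_p(T)$. If $J$ has a positive infimum, then \eqref{module}, \eqref{semi} and Proposition \ref{p:comp} show that $\rho-1\in\cC_TB^s$, that $\theta,\Sigma\in L^1_TB^s$ and that $\Gamma\in Z_T$. We may then define
\begin{equation}\label{Phi}
\Phi(d,F):=\big(\rho_0^{-1}\dv\Sigma-\nu\Delta u,\ \Gamma-\nu\nabla K\big)\in Z_T^2.
\end{equation}

If $F=\Phi(d,F)$, then \eqref{ansatz} solves \eqref{L}, because $\partial_tu=\nu\Delta u+f$ and $\partial_tK=\dv(\nu\nabla K+g)$. Conversely, take any solution of \eqref{L} in the class \eqref{class}. Then $J=\rho_0/\rho$ has a positive infimum, so the right-hand side of \eqref{Phi} is an element $F$ of $Z_T^2$. Uniqueness for the heat equation gives \eqref{ansatz}, whence $F=\Phi(d,F)$. It therefore suffices to study the fixed points of $\Phi(d,\cdot)$.

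In Section \ref{s:linear} we invert $\Id-S$, where $S$ is the principal linear part of $\Phi$. In Section \ref{s:main} we show that $\Phi-S$ has a small Lipschitz constant in $F$, and deduce both theorems. The Appendix contains standard material on Besov spaces and changes of variables.

\section{Estimates for linear parabolic systems}\label{s:linear}

Throughout, $0<T\le1$ and constants do not depend on $T$.

We first recall the estimates for the heat equation, allowing a complex diffusivity $z$ with $\operatorname{Re}z>0$. The bound
\[
\|e^{zt\Delta}\dot\Delta_jw\|_{L^p}\le C_ze^{-c_z4^jt}\|\dot\Delta_jw\|_{L^p},\qquad c_z>0,
\]
is \cite[Lemma 2.4]{BCD} when $z$ is real. In general, write $e^{zt\Delta}=e^{(z-\varepsilon)t\Delta}e^{\varepsilon t\Delta}$ with $\varepsilon=\frac12\operatorname{Re}z$. The first factor is the convolution with a Gaussian whose $L^1$ norm is independent of $t$, so the bound persists.

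Let $H_zf(t):=\int_0^te^{z(t-t')\Delta}f(t')\,dt'$, so that $H=H_\nu$. For $w_0\in B^\sigma$ and $f\in L^1_TB^\sigma$, the only solution in $\cC_TB^\sigma$ of $\partial_tw-z\Delta w=f$, $w(0)=w_0$, is $w=e^{zt\Delta}w_0+H_zf$. Using $\int_0^Te^{-c_z4^jt}dt\lesssim\min(T,4^{-j})$ and summing over $j$, we get
\begin{gather}
\|w\|_{L^\infty_TB^\sigma}+\|(\partial_tw,\nabla^2w)\|_{L^1_TB^\sigma}\le C_z\big(\|w_0\|_{B^\sigma}+\|f\|_{L^1_TB^\sigma}\big),\label{heat}\\
\|\nabla^mH_zf\|_{L^1_TB^\sigma}\le C_zT^{1-m/2}\|f\|_{L^1_TB^\sigma},\qquad m=0,1,2.\label{gain}
\end{gather}

We identify a function of the space variable with the corresponding multiplication operator. We write $o(1)$ for an operator on $Z_T$ or $Z_T^2$ whose norm tends to $0$ with $T$.

\begin{lem}\label{l:small}
If $\varphi\in B^{s-1}$ and $c\in\cA$, then $\varphi\,\partial_iH=o(1)$ and $[\partial_i\partial_jH,c]=o(1)$.
\end{lem}

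\begin{proof}
Constants commute with $\partial_i\partial_jH$, so we may assume $c\in B^s$. By \eqref{module} and \eqref{heat}, the two operators have norms at most $C\|\varphi\|_{B^{s-1}}$ and $C\|c\|_{B^s}$, uniformly in $T$. By density, we may thus assume that $\varphi$, $c$ and all their derivatives lie in $B^s$.

By \eqref{module} and \eqref{gain}, $LH$ has norm $O(\sqrt T)$ whenever $L$ is a differential operator of order at most one with coefficients in $B^s$. This proves the first claim. Next,
$(\partial_t-\nu\Delta)(cHf)=cf-\nu[\Delta,c]Hf$, so $Hc-cH=\nu H[\Delta,c]H$. Therefore
\[
[\partial_i\partial_jH,c]=\nu\,\partial_i\partial_jH\,[\Delta,c]H+[\partial_i\partial_j,c]H.
\]
Both $[\Delta,c]$ and $[\partial_i\partial_j,c]$ are operators $L$ of the above kind, and $\partial_i\partial_jH$ is uniformly bounded.
\end{proof}

We split $Q:=-\nu\Delta H$ as $Q_1+Q_2$, where
\[
Q_1:=-\nu(\Delta-\nabla\dv)H,\qquad Q_2:=-\nu\nabla\dv H.
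\]
These operators are uniformly bounded on $Z_T$. Since $(\Delta-\nabla\dv)\nabla\dv=0$, we have
\begin{equation}\label{orth}
Q_1Q_2=Q_2Q_1=0,\qquad\text{hence}\qquad Q_i^N=Q^{N-1}Q_i.
\end{equation}
The next proposition replaces all the variable coefficient theory.

\begin{prop}\label{p:key}
Let $b_1,b_2,b_3,c\in\cA$ with $\|b_i\|_{L^\infty}<1$ for $i=1,2,3$, and let
\begin{equation}\label{S}
S(f,g):=\big(b_1Q_1f+b_2Q_2f+cQ_2g,\ b_3Q_2g\big).
\end{equation}
For all small enough $T$, the operator $\Id-S$ is invertible on $Z_T^2$, and its inverse is bounded independently of $T$.
\end{prop}

\begin{proof}
As $S$ is triangular and uniformly bounded, it suffices to treat its diagonal blocks. We consider $S_0:=b_1Q_1+b_2Q_2$; the other block has the same form, with first coefficient zero.

\emph{Powers of $b_i$.} For $b\in\cA$, let $r:=\lim_N\|b^N\|_\cA^{1/N}$. Inequality \eqref{tame} gives
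$\|b^{2N}\|_\cA\le C\|b\|_{L^\infty}^N\|b^N\|_\cA$. Taking $N$-th roots, we get $r^2\le\|b\|_{L^\infty}r$. Hence
\begin{equation}\label{rb}
\lim_{N\to\infty}\|b_i^N\|_\cA^{1/N}<1.
\end{equation}

\emph{Powers of $Q$.} Take $T=1$ and allow complex values. By \eqref{heat}, every $H_z$ with $\operatorname{Re}z>0$ is a bijection from $Z_1$ onto the same space
\[
\{w\in\cC_1B^{s-1}:\ w(0)=0,\ \partial_tw,\nabla^2w\in L^1_1B^{s-1}\}.
\]
If $|\zeta|<1$, then $z:=\nu(1-\zeta)$ has positive real part, and
\[
\Id-\zeta Q=(\partial_t-z\Delta)H=H_z^{-1}H
\]
is invertible. So the spectrum of $Q$ lies in the closed unit disc, and the spectral radius formula gives
\begin{equation}\label{rQ}
\lim_{N\to\infty}\|Q^N\|_{Z_1\to Z_1}^{1/N}\le1.
\end{equation}
The values of $Qf$ on $(0,T)$ depend only on those of $f$ on $(0,T)$. Extending $f$ by zero, we see that $\|Q^N\|_{Z_T\to Z_T}\le\|Q^N\|_{Z_1\to Z_1}$.

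\emph{Powers of $S_0$.} By \eqref{module} and \eqref{orth},
\[
\|b_i^NQ_i^N\|_{Z_T\to Z_T}\le C\|b_i^N\|_\cA\|Q^{N-1}\|_{Z_1\to Z_1}.
\]
By \eqref{rb} and \eqref{rQ}, we can fix $N$, independent of $T$, so that the right-hand side is at most $1/8$ for $i=1,2$. Expand $S_0^N$ and move all the factors $b_i$ to the left. This takes finitely many commutations, each of which costs $o(1)$ by Lemma \ref{l:small}. The terms containing both $Q_1$ and $Q_2$ then vanish by \eqref{orth}, and we are left with
\[
S_0^N=b_1^NQ_1^N+b_2^NQ_2^N+o(1).
\]
Thus $\|S_0^N\|\le1/2$ for all small $T$. The series $\sum_{m\ge0}S_0^m$ converges to the inverse of $\Id-S_0$, and its norm is at most $2\sum_{m<N}\|S_0\|^m\le C$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

Denote the data of Theorem \ref{thm1} by $d_*=(a_*,u_*,K_*)$ and put $\rho_*:=1+a_*$. The letter $d=(a_0,u_0,K_0)$ will stand for nearby data. By Proposition \ref{p:comp} and \eqref{ellip}, the three diffusivities
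\[
\alpha_1:=\frac{\mu(\rho_*)}{\rho_*},\qquad
\alpha_2:=\frac{(\lambda+2\mu)(\rho_*)}{\rho_*},\qquad
\alpha_3:=\frac{k(\rho_*)}{\rho_*}
\]
belong to $\cA$ and have positive infima. We choose
\[
\nu:=\max_i\|\alpha_i\|_{L^\infty},\qquad b_i:=1-\frac{\alpha_i}\nu,\qquad c:=\frac{\pi_1(\rho_*)}{\nu\rho_*^2},
\]
and define $S$ by \eqref{S}. Since $\|b_i\|_{L^\infty}<1$, Proposition \ref{p:key} applies.

\subsection{The fixed point scheme}

For $0<R\le1$, let
\[
\Omega:=\{(d,F):\ \|d-d_*\|_{\mathbb X}\le R,\ \|F\|_{Z_T^2}\le R\}.
\]
Below, constants may depend on $d_*$ but not on $R$ or $T$. The symbol $\delta$ denotes the difference between the values of a quantity at two points of $\Omega$.

\medbreak\noindent{\sl First step: The Lipschitz estimate.}
We claim that for every small enough $R$ there is $T_R>0$ such that, for all $T\le T_R$, the map $\Phi$ is defined on $\Omega$ and
\begin{equation}\label{main}
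\|\delta\Phi-S\,\delta F\|_{Z_T^2}\le C\big(R\|\delta F\|_{Z_T^2}+\|\delta d\|_{\mathbb X}\big).
\end{equation}
To begin with, we take $T_R\le R$ such that $[e^{\nu t\Delta}u_*,e^{\nu t\Delta}K_*]_{T_R}\le R$.

Call a map $q$ from $\Omega$ to a normed space
\begin{itemize}
\item \emph{controlled} if $\sup\|q\|\lesssim1$ and $\operatorname{Lip}q\lesssim1$;
\item \emph{small} if $\sup\|q\|\lesssim R$ and $\operatorname{Lip}q\lesssim1$;
\item \emph{negligible} if $\sup\|q\|\lesssim R$ and $\operatorname{Lip}q\lesssim R$.
\end{itemize}
We write $q\simeq q'$ if $q-q'$ is negligible. For any bounded bilinear product,
\[
\operatorname{Lip}(qq')\lesssim\sup\|q\|\operatorname{Lip}q'+\sup\|q'\|\operatorname{Lip}q.
\]
Hence multiplication by a controlled map preserves each of the three classes, and \emph{the product of two small maps is negligible}. All products below are estimated by \eqref{module} and H\"older's inequality in time.

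By \eqref{ansatz} and \eqref{heat}, $(u,K)$ is a bounded linear function of $(d,F)$ with values in $E_p(T)$. So $u$ is controlled in $L^\infty_TB^{s-1}$. By \eqref{semi} and the choice of $T_R$,
\begin{equation}\label{small1}
Du\text{ and }K\text{ are small in }L^1_TB^s\cap L^2_TB^{s-1},\qquad u\text{ is small in }L^2_TB^s.
\end{equation}
Thus $DX-\Id=\int_0^tDu\,dt'$ is small in $\cC_TB^s$, and so is $\rho_0-\rho_*$. Since $B^s\subset L^\infty$, for small $R$ the functions $J$, $\rho_0$ and $\rho=\rho_0/J$ take values in a fixed compact subset of $(0,\infty)$. In particular $\Phi$ is defined on $\Omega$. Now $J$ and $\adj(DX)$ are polynomials in $DX$, and $A=J^{-1}\adj(DX)$. So Proposition \ref{p:comp} shows that, for any smooth $\phi$,
\begin{equation}\label{small2}
\adj(DX)-\Id,\quad A-\Id,\quad\rho_0^{-1}-\rho_*^{-1},\quad\phi(\rho)-\phi(\rho_*)\quad\text{are small in }\cC_TB^s.
\end{equation}

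We now go through \eqref{flux}. By \eqref{small1} and \eqref{small2},
\[
\theta=K/\rho_*+(\rho_0^{-1}-\rho_*^{-1})K-\tfrac12|u|^2\simeq K/\rho_*\quad\text{in }L^1_TB^s.
\]
As $\pi_0(1)=0$, the term $\pi_0(\rho)\adj(DX)$ is controlled in $\cC_TB^s$. It is therefore negligible in $L^1_TB^s$, because $T\le R$. The rest of $\Sigma$ is linear in $(Du,\theta)$, which is small in $L^1_TB^s$. By \eqref{small2}, its coefficients differ from their values at $(DX,\rho)=(\Id,\rho_*)$ by terms that are small in $\cC_TB^s$. Consequently
\[
\Sigma\simeq\Sigma_*:=2\mu(\rho_*)D(u)+\big(\lambda(\rho_*)\dv u-\pi_1(\rho_*)K/\rho_*\big)\Id\quad\text{in }L^1_TB^s.
\]
In particular $\dv\Sigma$ and $\nabla\theta$ are small in $Z_T$, and \eqref{small2} gives
\[
\rho_0^{-1}\dv\Sigma\simeq\rho_*^{-1}\dv\Sigma_*,\qquad
k(\rho)\adj(DX)\,{}^t\!A\,\nabla\theta\simeq k(\rho_*)\nabla(K/\rho_*)\quad\text{in }Z_T.
\]
Finally, $\Sigma u=(\Sigma-\Sigma_*)u+\Sigma_*u$ is negligible in $Z_T$. Indeed, in the first product $\Sigma-\Sigma_*$ is negligible in $L^1_TB^s$ and $u$ is controlled in $L^\infty_TB^{s-1}$. In the second, $\Sigma_*$ is small in $L^2_TB^{s-1}$ and $u$ is small in $L^2_TB^s$. We have proved that
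\begin{equation}\label{lin}
\Phi\simeq\Lambda(u,K):=\big(\rho_*^{-1}\dv\Sigma_*-\nu\Delta u,\ k(\rho_*)\nabla(K/\rho_*)-\nu\nabla K\big)\quad\text{in }Z_T^2.
\end{equation}

The map $\Lambda:E_p(T)\to Z_T^2$ is linear and uniformly bounded. Hence the terms $e^{\nu t\Delta}u_0$ and $e^{\nu t\Delta}K_0$ of \eqref{ansatz} contribute at most $C\|\delta d\|_{\mathbb X}$ to \eqref{main}. It remains to compute $\Lambda(v,\psi)$ for $v=Hf$ and $\psi=\dv Hg$. Expand it by the Leibniz rule, which holds on $\cA\times B^s$ by \eqref{module} and density. When the derivative falls on a function of $\rho_*$, we get a term $\varphi\,\partial_iH$ with $\varphi\in B^{s-1}$, acting on a component of $F$. By Lemma \ref{l:small}, these terms are $o(1)$. The others add up to
\[
\big((\alpha_1-\nu)(\Delta-\nabla\dv)v+(\alpha_2-\nu)\nabla\dv v-\nu c\nabla\psi,\ (\alpha_3-\nu)\nabla\psi\big),
\]
which is exactly $SF$. Decreasing $T_R$ so that the $o(1)$ operator has norm at most $R$ for $T\le T_R$, we obtain \eqref{main} from \eqref{lin}.

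\medbreak\noindent{\sl Second step: Existence.}
We may assume that Proposition \ref{p:key} applies for $T\le T_R$. The fixed points of $\Phi(d,\cdot)$ are those of
\[
\Psi(d,F):=(\Id-S)^{-1}\big(\Phi(d,F)-SF\big).
\]
By \eqref{main}, we can now fix $R$ so small that, for some $C_1\ge1$ and all $T\le T_R$,
\begin{equation}\label{contr}
\|\delta\Psi\|_{Z_T^2}\le\tfrac12\|\delta F\|_{Z_T^2}+C_1\|\delta d\|_{\mathbb X}\quad\text{on }\Omega.
\end{equation}
The function $\Phi(d_*,0)$ is the restriction to $(0,T)$ of a fixed element of $Z_{T_R}^2$, so its norm tends to $0$ with $T$. Fix $T\le T_R$ such that $\|\Psi(d_*,0)\|\le R/8$. If $\|d-d_*\|_{\mathbb X}\le R/(8C_1)$ and $\|F\|\le R$, then
\[
\|\Psi(d,F)\|\le\tfrac14R+\tfrac12\|F\|.
\]
So $\Psi(d,\cdot)$ is a contraction of the closed ball of radius $R$, and its fixed point $F_d$ satisfies $\|F_d\|\le R/2$. By Section \ref{ss:fp}, it yields a solution of \eqref{L} in the class \eqref{class}.

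\medbreak\noindent{\sl Last step: Uniqueness and continuity of the flow map.}
Consider any solution in the class \eqref{class} on $[0,T']$, $0<T'\le T$, with the same data $d$. Let $F'$ be the corresponding fixed point of $\Phi(d,\cdot)$, and let $t$ be the largest time in $(0,T']$ with $\|F'\|_{Z_t^2}\le R$. The restrictions of $F'$ and $F_d$ to $(0,t)$ are fixed points of $\Phi(d,\cdot)$ on that interval. By \eqref{contr}, with $t$ in place of $T$, they are equal. Hence $\|F'\|_{Z_t^2}\le R/2$, which forces $t=T'$. This proves uniqueness.

Inequality \eqref{contr} also gives $\|F_d-F_{d'}\|\le2C_1\|d-d'\|_{\mathbb X}$. By the first step, $(u,K)\in E_p(T)$ and $\rho-1\in\cC_TB^s$ are Lipschitz functions of $(d,F)$. Theorem \ref{thm1} is proved.\qed

\subsection{Proof of Theorem \ref{thm2}}\label{ss:euler}

We follow the usual route of \cite{D14,CD}, and restore the bars. Now $n\ge3$ and $s>1$, so Proposition \ref{p:prod} shows that
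\begin{equation}\label{prod2}
\text{the product maps }\cA\times B^{s-2}\text{ and }B^{s-1}\times B^{s-1}\text{ to }B^{s-2}.
\end{equation}
In particular $K_0:=\rho_0(\theta_0+\frac12|u_0|^2)\in B^{s-2}$.

\medbreak\noindent{\sl Equivalence of the two systems.}
Suppose that the flow $X$ is admissible in the sense of Section \ref{ss:flow}. By Lemma \ref{l:flow} and the identity $D\bar u=\overline{Du}\,DX$, the conditions
\[
\rho-1\in\cC_TB^s,\quad u\in\cC_TB^{s-1},\quad Du\in L^1_TB^s,\quad\theta\in\cC_TB^{s-2}\cap L^1_TB^s
\]
hold if and only if they hold for $(\bar\rho,\bar u,\bar\theta)$. By \eqref{prod2}, one may replace $\theta$ by $E$, and $\bar\theta$ by $\bar K$, in these conditions. As $B^{s-1}\subset L^n$, they imply that $\rho,\rho u,E$ are locally square integrable and that the fluxes in \eqref{CNS} are locally integrable. Lemma \ref{l:cons} then shows that \eqref{CNS} and \eqref{L} are equivalent.

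The regularity of the time derivatives follows from the equations. This is immediate for \eqref{L}. From \eqref{CNS} we get $\partial_t\rho\in L^2_TB^{s-1}$, $\partial_t(\rho u)\in L^1_TB^{s-1}$ and $\partial_tE\in L^1_TB^{s-2}$. Since $u\in L^2_TB^s$ and $E\in L^2_TB^{s-1}$, it follows that
\begin{align*}
\partial_tu&=\rho^{-1}\big(\partial_t(\rho u)-u\,\partial_t\rho\big)\in L^1_TB^{s-1},\\
\partial_t\theta&=\rho^{-1}\partial_tE-\rho^{-2}E\,\partial_t\rho-u\cdot\partial_tu\in L^1_TB^{s-2}.
\end{align*}

\medbreak\noindent{\sl Existence.}
For the solution given by Theorem \ref{thm1}, the flow $X=y+\int_0^t\bar u\,dt'$ is admissible if $T$ is small. The equivalence gives the desired solution of \eqref{CNS}.

\medbreak\noindent{\sl Uniqueness.}
Take any solution of \eqref{CNS} in the stated class. Its flow $X$ is the uniform limit of the Picard iterates $X_0=y$, $X_{m+1}=y+\int_0^tu\circ X_m\,dt'$, which satisfy
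\begin{equation}\label{picard}
DX_{m+1}-\Id=\int_0^t(Du\circ X_m)\,DX_m\,dt'.
\end{equation}
If $X_m$ is admissible, Lemma \ref{l:flow} bounds the right-hand side in $\cC_TB^s$ by $C\|Du\|_{L^1_TB^s}$. So all the iterates are admissible when $T$ is small, and Fatou's lemma gives $\|DX(t)-\Id\|_{B^s}\le c_0$ for each $t$. Identity \eqref{picard} also holds with $X$ on both sides. Applying Lemma \ref{l:flow} at each fixed time, we deduce that $DX-\Id\in\cC_TB^s$. Thus $X$ is admissible.

By the equivalence and Theorem \ref{thm1}, two solutions with the same data have the same Lagrangian unknowns, hence the same flow, near $t=0$. They therefore coincide near $t=0$. As \eqref{CNS} is autonomous and the solutions are continuous with values in the data space, they coincide on their common interval of existence.\qed

\section{Appendix}

The material below is standard. Theorem \ref{thm1} uses only Section \ref{ss:besov}.

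\subsection{Estimates for product and composition}\label{ss:besov}

We take the following facts from \cite[Chapter 2]{BCD}. The space $\cS_0$ of Schwartz functions whose Fourier transform vanishes near the origin is dense in $B^\sigma$. For $f\in B^\sigma$ one has $\|\nabla f\|_{B^{\sigma-1}}\approx\|f\|_{B^\sigma}$, and $\|f\|_{B^\sigma}$ is a log-convex function of $\sigma$. The space $B^s$ embeds in the continuous functions vanishing at infinity, and
$\|fg\|_{B^s}\lesssim\|f\|_{L^\infty}\|g\|_{B^s}+\|g\|_{L^\infty}\|f\|_{B^s}$ \cite[Corollary 2.54]{BCD}. The constant part of $b\in\cA$ is its limit at infinity, so it is bounded by $\|b\|_{L^\infty}$. Hence
\begin{equation}\label{tame}
\|b^2\|_\cA\le C\|b\|_{L^\infty}\|b\|_\cA.
\end{equation}

\begin{prop}[{\cite[Theorem 2.61 and Corollary 2.66]{BCD}}]\label{p:comp}
Let $\phi$ be smooth on $(0,\infty)$ and let $\varepsilon>0$. The map $a\mapsto\phi(1+a)-\phi(1)$ takes values in $B^s$ and is Lipschitz on bounded subsets of $\{a\in B^s:1+a\ge\varepsilon\}$.
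\end{prop}

\begin{prop}\label{p:prod}
If $\sigma,\sigma'\le s$ and $\sigma+\sigma'>\max(0,2s-n)$, then the product is bounded from $B^\sigma\times B^{\sigma'}$ to $B^{\sigma+\sigma'-s}$. In particular, \eqref{module} holds when $n\ge2$ and $1\le p<2n$.
\end{prop}

\begin{proof}
Put $f_l=\dot\Delta_lf$ and $g_m=\dot\Delta_mg$. It suffices to prove
\[
\|f_lg_m\|_{B^{\sigma+\sigma'-s}}\lesssim2^{l\sigma+m\sigma'}\|f_l\|_{L^p}\|g_m\|_{L^p},
\]
and by symmetry we may assume $l\le m$. If $l\le m-5$, the product has frequencies of size $2^m$. The bound then follows from $\|f_l\|_{L^\infty}\lesssim2^{ls}\|f_l\|_{L^p}$ and $\sigma\le s$. Otherwise, estimate the product in $L^{\max(1,p/2)}$ and use Bernstein's inequality. With $\gamma:=\max(0,2s-n)$, this gives
\[
\|\dot\Delta_j(f_lg_m)\|_{L^p}\lesssim2^{j(s-\gamma)+m\gamma}\|f_l\|_{L^p}\|g_m\|_{L^p}.
\]
Multiply by $2^{j(\sigma+\sigma'-s)}$ and sum over $j\le m+5$, using $\sigma+\sigma'>\gamma$.
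\end{proof}

\subsection{Estimates for the flow}\label{ss:flow}

Fix $c_0>0$ such that any matrix field of $B^s$ norm at most $c_0$ has operator norm at most $1/2$ at every point. We call $X(t,y)$ \emph{admissible} if $X-y\in\cC_TL^\infty$ and $DX-\Id$ belongs to $\cC_TB^s$ with norm at most $c_0$. Each $X(t)$ is then a bi-Lipschitz $\cC^1$ diffeomorphism of $\R^n$. The next lemma is a variant of results in \cite{DM,D14}.

\begin{lem}\label{l:flow}
Let $n\ge3$, $1\le p<n$, and let $X$ be admissible. For $\sigma\in\{s-2,s-1,s\}$, the operators $f\mapsto f\circ X(t)^{\pm1}$ are bounded on $B^\sigma$ by a constant independent of $X$ and $t$, and are strongly continuous in $t$.
\end{lem}

\begin{proof}
Let $I$ be the set of $\sigma\le s$ for which the conclusion holds. By density it is enough to consider $f\in\cS_0$. The operators are bounded on $L^p$ and on $\dot W^{1,p}$, and $t\mapsto f\circ X(t)^{\pm1}$ is continuous in $L^p$. Real interpolation gives $(0,1)\subset I$. The identities
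\[
\nabla(f\circ X)=\nabla X\,(\nabla f)\circ X,\qquad\nabla(f\circ X^{-1})=({}^t\!A\,\nabla f)\circ X^{-1}
\]
and Proposition \ref{p:prod} show that $\sigma\in I\cap(0,s-1]$ implies $\sigma+1\in I$. As $s>1$, interpolation gives $1\in I$, and then $(0,s]\subset I$ by induction.

In particular, for $Y=X^{\pm1}$ the matrix $(DY)^{-1}$, which equals $A$ or $DX\circ X^{-1}$, has entries in $\cC_T\cA$. Write $f=\dv h$ with $h=\nabla\Delta^{-1}f$, so that $\|h\|_{B^{s-1}}\lesssim\|f\|_{B^{s-2}}$. Then $f\circ Y=\tr\big(D(h\circ Y)(DY)^{-1}\big)$, and \eqref{prod2} gives $s-2\in I$.
\end{proof}

\subsection{Conservation laws in Lagrangian coordinates}\label{ss:lag}

\begin{lem}\label{l:cons}
Let $X$ be admissible, with $\partial_tX=u\circ X$ and $u\in L^2_TL^\infty$. If $w\in L^2_{\rm loc}$ and $G\in L^1_{\rm loc}$ on $(0,T)\times\R^n$, then
\[
\partial_tw+\dv(wu)=\dv G\quad\Longleftrightarrow\quad\partial_t(J\bar w)=\dv\big(\adj(DX)\bar G\big).
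\]
\end{lem}

\begin{proof}
By mollification, either equation can be tested against any compactly supported continuous $\phi$ with $\partial_t\phi\in L^2$ and $\nabla\phi$ continuous. The composition of a smooth test function with $X^{\pm1}$ is of this kind. The chain rule and the substitution $x=X(t,y)$ give
\[
\iint\big(w(\partial_t\phi+u\cdot\nabla\phi)-G\cdot\nabla\phi\big)\,dx\,dt
=\iint\big(J\bar w\,\partial_t\bar\phi-\adj(DX)\bar G\cdot\nabla\bar\phi\big)\,dy\,dt,
\]
which proves the equivalence.
\end{proof}

Taking $w=\rho$, $w=\rho u^j$ and $w=E$, and using $\overline{Du}=D\bar u\,A$ and $\overline{\nabla\theta}={}^t\!A\,\nabla\bar\theta$, we pass from \eqref{CNS} to \eqref{L} and back.

\end{document}
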